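\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pa}{\partial}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Infinite Mass Dirac Operators in Sectors: a Short Proof]
{A Short Proof of the Self-Adjointness Theorem\\
for Infinite Mass Dirac Operators in Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Treust and Ourmi\`eres-Bonafos proved that the Dirac operator with infinite
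mass boundary conditions is self-adjoint on $H^1$ in a convex sector, and they
found all its self-adjoint extensions in a non-convex one. We give a short proof
of their full theorem. Gluing the two components of a spinor removes the
boundary and leaves one scalar operator with constant coefficients on a
cylinder. Plancherel's theorem then bounds the codimension of the domain in the
domain of the adjoint by $0$ in the convex case and by $2$ otherwise. Closedness
and the deficiency spaces follow by counting dimensions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations and earlier work}
A Dirac particle can be confined to a region by making its mass infinite
outside. The boundary condition obtained in this way \cite{BM,SV} models
graphene quantum dots, and it is the planar version of the MIT bag condition for
quarks \cite{MIT}. On a bounded planar domain of class $C^2$ it defines a
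self-adjoint operator with domain in $H^1$ \cite{BFSV}. Le Treust and
Ourmi\`eres-Bonafos \cite{LO} showed that this remains true in a sector exactly
when the sector is convex, and they described all the self-adjoint extensions in
the other case. Our purpose is to simplify the proof of their theorem. We first
recall the existing approaches.

\paragraph{Partial waves}
In \cite{LO}, the eigenfunctions of an angular spin-orbit operator are used to
split the problem into infinitely many $2\times2$ Dirac systems on the
half-line. Their deficiency spaces are computed from Bessel's equation. The same
decomposition was later applied to a boundary condition that changes sign at the
vertex \cite{CL} and to interactions on star graphs \cite{FL}.

\paragraph{General domains}
Pizzichillo and Van Den Bosch \cite{PV} treat curvilinear polygons. They reduce
the domain of the adjoint to harmonic spinors by means of weak traces and
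localized semi-Fredholm operators, and then separate variables. See \cite{CP}
for infinitely many corners. Self-adjointness is also known in $H^1$ for bounded
convex domains \cite{P}, and in $H^{1/2}$ for domains with compact Lipschitz
boundary (see \cite{BKMP} and its references). These last two results do not
classify the extensions.

\smallskip
The proof below bounds the dimension of $\Dom(D^*)/\Dom(D)$, where $D$ is the
operator on $H^1$, without knowing beforehand that $D$ is closed. This takes one
substitution and one bounded Fourier multiplier. For convex sectors the bound is
the theorem. For non-convex sectors, two explicit functions attain it.

The ingredients have classical sources. Combining the variable $t=\log r$ with
the Fourier transform is Kondrat'ev's method \cite{K}. The count of exponents in
Lemma~\ref{lem:scalar} is an elementary analogue of the description of closed
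extensions by Br\"uning and Seeley \cite{BS}. Gluing components of opposite
chirality is the usual doubling trick for Dirac operators \cite{BW}; a related
view of the angular operator, as a momentum operator on a graph with two edges,
appears in \cite{CL}. As in \cite{PV}, we work at energy $0$ rather than $\pm i$.
No theorem from these works is used.

\subsection{The Dirac operator in a sector}
Fix $\omega\in(0,\pi)$ and $m\in\R$. We set
\[
\Omega=\{(r\cos\theta,r\sin\theta):\ r>0,\ |\theta|<\omega\},
\]
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and we write $H=-i(\sigma_1\pa_1+\sigma_2\pa_2)$ for the massless differential
expression. Let $\n=(n_1,n_2)$ be the outer unit normal,
$\sigma\cdot\n=n_1\sigma_1+n_2\sigma_2$ and
$\mathcal{B}=-i\sigma_3\,\sigma\cdot\n$. The operator under study is densely
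defined in $L^2(\Omega,\C^2)$ by
\[
\Dom(D)=\{\psi\in H^1(\Omega,\C^2):\ \mathcal{B}\psi=\psi\text{ on }\pa\Omega\},
\qquad D\psi=H\psi+m\sigma_3\psi .
\]
On the edge $\theta=\pm\omega$ we have $n_1+in_2=\pm ie^{\pm i\omega}$, so the
boundary condition reads
\begin{equation}\label{eq:bc}
\psi_2=\mp e^{\pm i\omega}\psi_1\qquad\text{for }\theta=\pm\omega .
\end{equation}
Let $\nu_0=\frac{\pi-2\omega}{4\omega}$. Since
$e^{\pm2i\nu_0\omega}=\pm ie^{\mp i\omega}$, condition \eqref{eq:bc} holds for
\[
u_0(\theta)=\frac1{2\sqrt\omega}
\begin{pmatrix}e^{i\nu_0\theta}\\-ie^{-i\nu_0\theta}\end{pmatrix}
\quad\text{and}\quad
u_{-1}(\theta)=\frac1{2\sqrt\omega}
\begin{pmatrix}e^{-i(\nu_0+1)\theta}\\ ie^{i(\nu_0+1)\theta}\end{pmatrix}.
\]
All scalar products are antilinear in the first argument.

\subsection{Main result}
We prove the following statement, which is the main theorem of \cite{LO}. Here
$K_\nu$ is the modified Bessel function of the second kind.

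\begin{theorem}[Le Treust and Ourmi\`eres-Bonafos]\label{thm:sa}
\leavevmode
\begin{enumerate}[(i)]
\item \textbf{Convex sectors.} For $0<\omega\le\pi/2$, the operator $D$ is
self-adjoint.
\item \textbf{Non-convex sectors.} For $\pi/2<\omega<\pi$, the operator $D$ is
closed and symmetric, and it is not self-adjoint. Put
\[
v_\pm=K_{\nu_0}(r)u_0(\theta)\mp iK_{\nu_0+1}(r)u_{-1}(\theta).
\]
The self-adjoint extensions of $D$ are exactly the extensions $D^\gamma$, with
$\gamma\in\C$ and $|\gamma|=1$, given by
\begin{align*}
\Dom(D^\gamma)&=\Dom(D)+\Span(v_++\gamma v_-),\\
D^\gamma(v_++\gamma v_-)&=i(v_+-\gamma v_-)+m\sigma_3(v_++\gamma v_-).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof shares Green's formula, Fourier series and von Neumann's extension
theorem with that of \cite{LO}. It does without the following steps:
\begin{enumerate}[(a)]
\item the self-adjointness and spectral analysis of the spin-orbit operator;
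\item the construction of the half-line operators and their domains, and the
passage from them to their direct sum;
\item a separate proof that $D$ is closed;
\item the solution of the deficiency equations.
\end{enumerate}
Part (i), including the half-plane, uses neither special functions nor extension
theory.
\end{remark}

\begin{remark}\label{rem:bessel}
Bessel functions enter only when we check that $v_\pm$ are deficiency vectors.
We use the relations
\begin{equation}\label{eq:rec}
K_\nu'-\frac{\nu}{r}K_\nu=-K_{\nu+1},\qquad
K_{\nu+1}'+\frac{\nu+1}{r}K_{\nu+1}=-K_\nu ,
\end{equation}
and the facts that, for real $\nu\neq0$, the function $K_\nu$ is positive, is
$O(r^{-|\nu|})$ at $0$, and decays exponentially at infinity
\cite[\S\S9.6--9.7]{AS}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:ext} states three lemmas and derives Theorem~\ref{thm:sa} from
them. The lemmas are proved in Section~\ref{sec:proofs}.

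\section{The adjoint and the self-adjoint extensions of $D$}\label{sec:ext}

Adding the bounded self-adjoint operator $m\sigma_3$ preserves domains,
closedness, symmetry and self-adjointness. We therefore take $m=0$ from now on.

\subsection{The operator on a cylinder}
In the coordinates $x=e^t(\cos\theta,\sin\theta)$ we have
$dx=e^{2t}\,dt\,d\theta$ and
\begin{equation}\label{eq:polar}
H\psi=-ie^{-t}\begin{pmatrix}
e^{-i\theta}(\pa_t-i\pa_\theta)\psi_2\\
e^{i\theta}(\pa_t+i\pa_\theta)\psi_1
\end{pmatrix}.
\end{equation}
Reversing $\theta$ exchanges the two derivatives in \eqref{eq:polar}. This
suggests placing $\psi_2$ on a mirror copy of the strip $|\theta|<\omega$.
Consider the cylinder
\[
\Cyl=\R\times(\R/4\omega\Z)
\]
with the measure $dt\,d\theta$, and for $f:\Cyl\to\C$ put
$\check f(t,\theta)=f(t,2\omega-\theta)$. The reflection
$\theta\mapsto2\omega-\theta$ fixes the two lines $\theta=\pm\omega$ of $\Cyl$
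and exchanges the two strips that they bound. Define a spinor on $\Omega$ by
\[
Uf=\begin{pmatrix}e^{i\nu_0\theta}f\\-ie^{-i\nu_0\theta}\check f\end{pmatrix},
\qquad |\theta|<\omega .
\]
Each component records $f$ on one of the two strips. Hence $U$ is a bijection
from $\{f: e^tf\in L^2(\Cyl)\}$ onto $L^2(\Omega,\C^2)$, and
\begin{equation}\label{eq:U}
\langle Ug,Uf\rangle_{L^2(\Omega,\C^2)}=\int_\Cyl\overline{g}f\,e^{2t}\,dt\,d\theta .
\end{equation}
The Dirac operator and its boundary condition are now replaced by the scalar
operator $\pa_t-A$, where
\[
A=-i\pa_\theta+\nu_0 .
\]
Derivatives are taken in the sense of distributions on the whole of $\Cyl$.

\begin{lemma}\label{lem:cyl}
Let $e^tf\in L^2(\Cyl)$.
\begin{enumerate}[(i)]
\item If $Uf\in\Dom(D^*)$, then $(\pa_t-A)f\in L^2(\Cyl)$.
\item If $\pa_tf$ and $Af$ belong to $L^2(\Cyl)$, then $Uf\in\Dom(D)$.
\end{enumerate}
\end{lemma}

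\subsection{Study of the operator $\pa_t-A$}
For $k\in\Z$, the operator $A$ multiplies $e^{ik\pi\theta/(2\omega)}$ by
\[
\nu_k=\nu_0+\frac{k\pi}{2\omega}=-\frac12+\frac{(2k+1)\pi}{4\omega}.
\]
The distinction between convex and non-convex sectors comes from the set
\begin{equation}\label{eq:I}
I=\{k\in\Z:\ -1<\nu_k<0\}=
\begin{cases}
\emptyset&\text{if }0<\omega\le\pi/2,\\
\{-1,0\}&\text{if }\pi/2<\omega<\pi .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:scalar}
On the space $X=\{f:\ e^tf\in L^2(\Cyl),\ (\pa_t-A)f\in L^2(\Cyl)\}$ there are
linear forms $c_k$, $k\in I$, with the following property. If $f\in X$ and
$c_k(f)=0$ for all $k\in I$, then $\pa_tf$ and $Af$ belong to $L^2(\Cyl)$.
\end{lemma}

\subsection{Counting dimensions}
The last lemma is a direct verification.

\begin{lemma}\label{lem:green}
The operator $D$ is symmetric. If $\pi/2<\omega<\pi$, then
$v_\pm\in\ker(D^*\mp i)$ and $\|v_+\|=\|v_-\|\neq0$.
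\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
By Lemma~\ref{lem:cyl}(i), the formula $Uf\mapsto(c_k(f))_{k\in I}$ defines a
linear map on $\Dom(D^*)$. By Lemmas~\ref{lem:scalar} and~\ref{lem:cyl}(ii), its
kernel is contained in $\Dom(D)$. Since $D\subset D^*$, we get
\begin{equation}\label{eq:codim}
\dim\big(\Dom(D^*)/\Dom(D)\big)\le\#I .
\end{equation}
If $\omega\le\pi/2$, then $I$ is empty and $D=D^*$. This is (i).

Let $\omega>\pi/2$, let $\overline D$ be the closure of $D$, and put
$N_\pm=\ker(D^*\mp i)$. Von Neumann's theorem
\cite[Theorem X.2 and the lemma preceding it]{RS}, valid for every densely
defined symmetric operator, states that
\[
\Dom(D^*)=\Dom(\overline D)\dotplus N_+\dotplus N_- ,
\]
and that the self-adjoint extensions of $D$ are the restrictions of $D^*$ to the
spaces $\Dom(\overline D)+\{v+Wv:\ v\in N_+\}$, with $W:N_+\to N_-$ unitary. Thus
\eqref{eq:codim} becomes
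\[
\dim\big(\Dom(\overline D)/\Dom(D)\big)+\dim N_++\dim N_-\le2 .
\]
By Lemma~\ref{lem:green}, each of the last two terms is at least $1$. Hence
$D=\overline D\neq D^*$ and $N_\pm=\Span(v_\pm)$. As $\|v_+\|=\|v_-\|$, the
unitary maps $W$ are given by $Wv_+=\gamma v_-$ with $|\gamma|=1$. Finally
$D^*(v_++\gamma v_-)=i(v_+-\gamma v_-)$, which gives (ii).
\end{proof}

\section{Proofs of Lemmas \ref{lem:cyl}, \ref{lem:scalar} and \ref{lem:green}}
\label{sec:proofs}

\subsection{Passing to the cylinder: proof of Lemma \ref{lem:cyl}}

\subsubsection*{Proof of Point (i)}
For the same reason as in \eqref{eq:U}, the formula
\[
V\varphi=e^{-t}\begin{pmatrix}
e^{-i(\nu_0+1)\theta}\check\varphi\\ ie^{i(\nu_0+1)\theta}\varphi
\end{pmatrix},\qquad|\theta|<\omega,
\]
defines a unitary map $V:L^2(\Cyl)\to L^2(\Omega,\C^2)$. Let
$\varphi\in C_c^\infty(\Cyl)$. Then $V\varphi$ is smooth, with compact support
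in $\overline\Omega\setminus\{0\}$. On the edges $\check\varphi=\varphi$, so
there $V\varphi$ is a scalar multiple of $u_{-1}$ and satisfies \eqref{eq:bc}.
Thus $V\varphi\in\Dom(D)$.

With $\eta=(\pa_t+A)\varphi$, the product rule gives
\begin{align*}
(\pa_t-i\pa_\theta)\big(e^{-t+i(\nu_0+1)\theta}\varphi\big)
&=e^{-t+i(\nu_0+1)\theta}\,\eta,\\
(\pa_t+i\pa_\theta)\big(e^{-t-i(\nu_0+1)\theta}\check\varphi\big)
&=e^{-t-i(\nu_0+1)\theta}\,\check\eta .
\end{align*}
By \eqref{eq:polar}, this means that $DV\varphi=U(e^{-2t}\eta)$. If
$Uf\in\Dom(D^*)$, we deduce from \eqref{eq:U} that
\[
\int_\Cyl\overline{(\pa_t+A)\varphi}\;f\,dt\,d\theta
=\langle DV\varphi,Uf\rangle_{L^2(\Omega,\C^2)}
=\langle\varphi,V^{-1}D^*Uf\rangle_{L^2(\Cyl)} .
\]
Since $\varphi$ is arbitrary, $(-\pa_t+A)f=V^{-1}D^*Uf\in L^2(\Cyl)$.

\subsubsection*{Proof of Point (ii)}
The assumptions give $f\in H^1_{\mathrm{loc}}(\Cyl)$. The spinor
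$\psi=Uf\in L^2(\Omega,\C^2)$ satisfies $\pa_t\psi=U\pa_tf$ and
$\pa_\theta\psi=i\sigma_3UAf$, so that
\[
\int_\Omega|\nabla\psi|^2dx
=\int_\R\int_{-\omega}^{\omega}\big(|\pa_t\psi|^2+|\pa_\theta\psi|^2\big)\,d\theta\,dt
=\|\pa_tf\|_{L^2(\Cyl)}^2+\|Af\|_{L^2(\Cyl)}^2<\infty .
\]
The functions $f$ and $\check f$ have the same traces on the lines
$\theta=\pm\omega$, which the reflection fixes. Hence $\psi=2\sqrt\omega\,fu_0$
on the edges, and \eqref{eq:bc} holds.\qed

\subsection{The scalar equation: proof of Lemma \ref{lem:scalar}}
Let $f\in X$ and $g=(\pa_t-A)f$. The Fourier transform on $\Cyl$, with dual
variables $(\xi,k)\in\R\times\Z$, turns $\pa_t$ into $i\xi$ and $A$ into
$\nu_k$. As $|\nu_k|\le|i\xi-\nu_k|$, Plancherel's theorem shows that
\[
\widehat p(\xi,k)=\frac{\nu_k}{i\xi-\nu_k}\,\widehat g(\xi,k)\qquad(\xi\neq0)
\]
defines a function $p\in L^2(\Cyl)$. It depends linearly on $f$ and satisfies
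$(\pa_t-A)p=Ag$. Therefore
\[
(\pa_t-A)(Af-p)=0 .
\]
Let $f_k(t)$ and $p_k(t)$ be the Fourier coefficients of $f$ and $p$ in the
variable $\theta$. The last equation says that $\nu_kf_k-p_k$ is a
distributional solution of $y'=\nu_ky$ on $\R$. Thus
\[
\nu_kf_k(t)-p_k(t)=c_k(f)\,e^{\nu_kt},\qquad k\in\Z,
\]
where the constant $c_k(f)$ is linear in $f$.

Multiply this identity by $\min(1,e^t)$. The left-hand side is then in
$L^2(\R)$, because $e^tf_k$ and $p_k$ are. But $\min(1,e^t)e^{\nu_kt}$ is in
$L^2(\R)$ only if $-1<\nu_k<0$. Hence $c_k(f)=0$ for every $k\notin I$. If
$c_k(f)$ also vanishes for $k\in I$, then $Af=p\in L^2(\Cyl)$ and
$\pa_tf=g+p\in L^2(\Cyl)$.\qed

\subsection{Green's formula: proof of Lemma \ref{lem:green}}

\subsubsection*{Step 1: symmetry of $D$}
For $\psi,v\in\Dom(D)$, the vector field
\[
J=\big(\langle\psi,\sigma_1v\rangle_{\C^2},\ \langle\psi,\sigma_2v\rangle_{\C^2}\big)
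\]
belongs to $W^{1,1}(\Omega,\C^2)$, and
$i\Div J=\langle H\psi,v\rangle_{\C^2}-\langle\psi,Hv\rangle_{\C^2}$. The matrix
$\mathcal B$ is unitary and anticommutes with $\sigma\cdot\n$. On $\pa\Omega$ we
thus have
\[
J\cdot\n=\langle\mathcal B\psi,(\sigma\cdot\n)\mathcal Bv\rangle_{\C^2}=-J\cdot\n ,
\]
so $J\cdot\n=0$. The divergence theorem for $W^{1,1}$ fields on the Lipschitz
epigraph $\Omega$ yields
\begin{equation}\label{eq:green}
\langle H\psi,v\rangle_{L^2(\Omega,\C^2)}=\langle\psi,Hv\rangle_{L^2(\Omega,\C^2)} .
\end{equation}

\subsubsection*{Step 2: the functions $v_\pm$}
Let $\pi/2<\omega<\pi$, so that $-1/4<\nu_0<0$. The functions $v_\pm$ are smooth
on $\overline\Omega\setminus\{0\}$ and satisfy \eqref{eq:bc}. For a smooth
function $a=a(r)$, formula \eqref{eq:polar} gives
\[
H(au_0)=-\Big(a'-\frac{\nu_0}{r}a\Big)u_{-1},\qquad
H(au_{-1})=\Big(a'+\frac{\nu_0+1}{r}a\Big)u_0 .
\]
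By \eqref{eq:rec}, we get $H(K_{\nu_0}u_0)=K_{\nu_0+1}u_{-1}$ and
$H(K_{\nu_0+1}u_{-1})=-K_{\nu_0}u_0$. Hence $Hv_\pm=\pm iv_\pm$.

By Remark~\ref{rem:bessel}, $v_\pm$ and $\nabla v_\pm$ decay exponentially at
infinity, while
\[
|v_\pm|=O(r^{-1-\nu_0}),\qquad|\nabla v_\pm|=O(r^{-2-\nu_0})\qquad\text{as }r\to0 .
\]
Since $\nu_0<0$, we have $v_\pm\in L^2$ and $\nabla v_\pm\in L^q$ for some
$q\in(1,2)$. Every $\psi\in\Dom(D)$ lies in $L^{q/(q-1)}$ by the Sobolev
embedding. By H\"older's inequality, the field $J$ built from $\psi$ and
$v=v_\pm$ is therefore still in $W^{1,1}(\Omega,\C^2)$, and Step~1 gives
\eqref{eq:green} for this pair. This proves that $v_\pm\in\Dom(D^*)$ and
$D^*v_\pm=\pm iv_\pm$.

Finally,
$\langle u_0,u_{-1}\rangle_{\C^2}=-\frac{i}{2\omega}\sin\big((2\nu_0+1)\theta\big)$
is odd in $\theta$. The two terms of $v_\pm$ are thus orthogonal in
$L^2(\Omega,\C^2)$, and $\|v_+\|=\|v_-\|\neq0$.\qed

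\end{document}
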